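# Reed–Muller codes achieve capacity: a short proof by Hölder's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbe and Sandon proved that on every binary-input memoryless symmetric channel, Reed–Muller codes of length $2^m$ have block error probability $2^{-2^{\Omega(\sqrt m)}}$ below capacity. They also proved that above capacity a bit can be predicted from the other outputs only with advantage $2^{-\Omega(\sqrt m)}$. We derive both statements from one inequality: a majority vote over all subspaces of codimension $k$ obeys the Chernoff bound for $2^k$ independent votes. The proof uses Hölder's inequality and basic properties of entropy. It needs no Fourier analysis, hypercontractivity, sunflowers, iterated boosting, list decoding or weight enumerators.

## 1. Introduction

### 1.1 Setting

A *binary-input memoryless symmetric (BMS) channel* $\mathcal P$ has inputs in $\mathbb F_2$ and an arbitrary output space. The output space carries a measurable involution $y\mapsto y\oplus1$ that exchanges $\mathcal P(\cdot\,|\,0)$ and $\mathcal P(\cdot\,|\,1)$. Put $y\oplus0=y$. When a word $X$ is sent, the output can be written as
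$$Y_v=Z_v\oplus X_v,$$
where the noise variables $Z_v$ are i.i.d. with law $\mathcal P(\cdot\,|\,0)$ and independent of $X$. This covers the binary symmetric channel (BSC) and all mixtures of BSCs. The capacity $C\in[0,1]$ is the mutual information, in bits, for a uniform input. We write $h$ for the binary entropy function.

For $m\ge1$ and $r\ge0$, the code $\mathrm{RM}(m,r)$ consists of the functions $\mathbb F_2^m\to\mathbb F_2$ of degree at most $r$. We allow $r\ge m$, in which case it contains all functions. Its rate is
$$R_m=2^{-m}\binom m{\le r}=\mathbb P\big(\mathrm{Bin}(m,\tfrac12)\le r\big).$$
We suppress $r$ from the notation, and hold it fixed whenever we compare different values of $m$. Apart from linearity and the rate, we use only two properties of the code. Both hold because affine substitutions do not increase degree.

* The code is invariant under translations of $\mathbb F_2^m$.
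* The restriction of a codeword to an $\ell$-dimensional subspace, identified linearly with $\mathbb F_2^\ell$, lies in $\mathrm{RM}(\ell,r)$.

Send a uniform codeword $X$, and write $Y_{-v}=(Y_u)_{u\ne v}$. Let $p_m\le\frac12$ be the least probability of error in guessing $X_v$ from $Y_{-v}$. By translation invariance it does not depend on $v$. Define the *advantage*
$$\beta_m=1-2p_m.$$

Let $P_m$ be the block error probability of maximum-likelihood decoding, with ties broken uniformly. By linearity and channel symmetry, it is the same for every transmitted codeword. Maximum-likelihood decoding is at least as good as guessing each bit separately, so
$$P_m\le 2^m p_m. \tag{1}$$

### 1.2 The theorem

We prove the main theorem of Abbe and Sandon [1] in the following explicit form.

**Theorem.** *Consider any BMS channel, any $m\ge1$ and $r\ge0$, and any $\delta\in(0,1]$.*

**(i)** *If $R_m\le C-\delta$, then*
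$$P_m\le 2^m\exp\Big(-\frac{\delta^2}{16}\,2^{\delta\sqrt m/2}\Big).$$

**(ii)** *If $R_m\ge C+\delta$, then*
$$p_m\ge\frac12-A_\delta\,2^{-\delta\sqrt m/4},$$
*where $A_\delta$ depends only on $\delta$. Moreover, seeing all of $Y$ instead of $Y_v$ alone lowers the optimal error probability for $X_v$ by at most $A_\delta2^{-\delta\sqrt m/4}$.*

Take any sequence of codes $\mathrm{RM}(m_i,r_i)$ with $m_i\to\infty$. If the rates have $\limsup$ below $C$, part (i) gives block error $2^{-2^{\Omega(\sqrt{m_i})}}$. If they have $\liminf$ above $C$, part (ii) gives bit error $\frac12-2^{-\Omega(\sqrt{m_i})}$. These are the two parts of [1, Theorem 1].

As in [1, Section 8], the bit error that tends to $\frac12$ is the error given the *other* outputs. This is necessary, since $Y_v$ alone already beats $\frac12$ when $C>0$. The last sentence of (ii) covers decoders that see everything.

### 1.3 Previous proofs

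Kudekar, Kumar, Mondelli, Pfister, Şaşoğlu and Urbanke [2] proved that Reed–Muller codes achieve capacity on erasure channels. Reeves and Pfister [3] used the nesting of the codes to show that the bit error is $O(\log m/\sqrt m)$ below capacity on every BMS channel.

Abbe and Sandon [1] proved the full theorem. They start from a weak entropy bound and boost it by majority votes over sunflowers of subspaces. Recursive boosting, with $L_2$ and $L_4$ Fourier estimates, gives bit error $2^{-\Omega(\sqrt m\log m)}$. This is too large for (1), so they continue with list decoding and a weight enumerator bound of Sberlo and Shpilka [4]. A further "grid boosting" step gives the final bound.

Three later works give other routes.

* The "camellia" argument of Abbe and Sandon [5] votes over all subspaces of a given dimension and bounds the variance of the vote. It is short and gives bit error $O(2^{-\sqrt m/\log m})$, but it does not control the block error.
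* Abbe, Sandon, Shashkov and Viazovska [6] obtain bit error $2^{-\Omega(\sqrt m)}$ on the BSC from the polynomial Freiman–Ruzsa theorem. This argument also does not control the block error.
* Pfister and Reeves [7] give the simplest proof of vanishing block error that I know of. On the BSC they replace sunflowers by a recursion with three subspaces per step, analysed with a hypercontractive level-$k$ inequality. They keep the list decoding and weight enumerator argument of [1]. A separate transfer argument, based on results of Tillich–Zémor and Şaşoğlu, passes from the BSC to other channels. They remark that a better correlation bound could give a direct proof without weight enumerators.

### 1.4 What is new

The new ingredient is the following inequality.

**Amplification Lemma.** *For every BMS channel and all $m\ge1$ and $r,k\ge0$,*
$$p_{m+k}\le(1-\beta_m^2)^{2^{k-1}}\le\exp\big(-2^{k-1}\beta_m^2\big). \tag{2}$$

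We can take $k$ of order $\sqrt m$ while barely changing the rate. A variance bound gains only a factor $2^{-\Theta(k)}$, whereas (2) is doubly exponential in $k$. The bit error therefore falls far below $2^{-m}$ in one step, and the union bound (1) gives part (i). Read as an upper bound on $\beta_m$, the same inequality gives part (ii). All BMS channels are handled at once.

Several ideas come from earlier work. The plan of amplifying a weak entropy bound by majority vote, and of deducing the converse from amplification, is from [1]. Voting over all subspaces is from [5]. Lemma 1 below is a case of Finner's inequality [8], and the resulting tail bound is essentially the Chernoff bound for read-$k$ families of Gavinsky, Lovett, Saks and Srinivasan [9]. The contribution here is to apply that bound to the subspace votes, which makes the rest of the earlier machinery unnecessary.

Sections 2–4 contain the whole proof and use no result from the papers cited. Section 5 gives two further consequences.

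## 2. Amplification

**Lemma 1** (Finner). *Let $F_1,\dots,F_s$ be bounded nonnegative functions of independent random variables $Z_1,\dots,Z_N$. Let $t\ge1$ be an integer such that each $Z_i$ is an argument of at most $t$ of the functions. Then*
$$\mathbb E\prod_jF_j^{1/t}\le\prod_j(\mathbb EF_j)^{1/t}.$$

*Proof.* Let $\mathbb E_i$ denote integration over $Z_i$ alone. At most $t$ factors involve $Z_i$. Apply Hölder's inequality with $t$ equal exponents to these factors, padding with the constant $1$ if there are fewer than $t$. This gives
$$\mathbb E_i\prod_jF_j^{1/t}\le\prod_j(\mathbb E_iF_j)^{1/t}.$$
The functions $\mathbb E_iF_j$ again satisfy the hypothesis. Apply this step for $i=1,\dots,N$ in turn. ∎

**Proof of the Amplification Lemma.**

*Step 1: the success of the optimal guess depends only on the noise.* Let $w$ be the density of $\mathcal P(\cdot\,|\,0)$ with respect to $\mathcal P(\cdot\,|\,0)+\mathcal P(\cdot\,|\,1)$. By symmetry, $\mathcal P(\cdot\,|\,b)$ has density $y\mapsto w(y\oplus b)$. For the code $\mathrm{RM}(m,r)$, the optimal guess of $(-1)^{X_0}$ from $Y_{-0}=y$ is therefore
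$$g(y)=\operatorname{sign}\Big(\sum_{c\in\mathrm{RM}(m,r)}(-1)^{c_0}\prod_{v\ne0}w(y_v\oplus c_v)\Big)\in\{-1,0,1\},$$
where the value $0$ means that we toss a fair coin. For any codeword $x$, the substitution $c\mapsto c+x$ shows that
$$g(z\oplus x_{-0})=(-1)^{x_0}g(z)\qquad\text{for all }z. \tag{3}$$
In particular,
$$\mathbb E\,g(Z_{-0})=\mathbb E\big[(-1)^{X_0}g(Y_{-0})\big]=1-2p_m=\beta_m.$$

*Step 2: every subspace votes.* Now send a uniform $X\in\mathrm{RM}(m+k,r)$. For each $m$-dimensional linear subspace $U\subseteq\mathbb F_2^{m+k}$, fix a linear identification with $\mathbb F_2^m$, and let $U$ cast the vote $g(Y_{U\setminus0})$. Guess $(-1)^{X_0}$ by the sign of the sum of the votes, breaking ties arbitrarily. This guess does not use $Y_0$.

The restriction of $X$ to $U$ lies in $\mathrm{RM}(m,r)$, so Step 1 gives
$$V_U:=(-1)^{X_0}g(Y_{U\setminus0})=g(Z_{U\setminus0}),\qquad \mathbb EV_U=\beta_m.$$
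The guess is correct whenever $\sum_UV_U>0$.

Let $s$ be the number of these subspaces. Invertible linear maps act transitively on nonzero points, so every nonzero point lies in the same number $t$ of them. Counting incidences gives
$$\frac st=\frac{2^{m+k}-1}{2^m-1}\ge2^k.$$
Each $Z_v$ with $v\neq0$ is an argument of $t$ of the $V_U$, and $Z_0$ is an argument of none.

*Step 3: the Chernoff bound.* Let $\lambda\ge0$. By convexity, $e^{-\lambda a}\le\cosh\lambda-a\sinh\lambda$ for $a\in[-1,1]$. Markov's inequality and Lemma 1 give
$$
\begin{aligned}
p_{m+k}\le\mathbb P\Big(\sum_UV_U\le0\Big)
&\le\mathbb E\prod_U\big(e^{-\lambda V_U}\big)^{1/t}\\
&\le\prod_U\big(\mathbb Ee^{-\lambda V_U}\big)^{1/t}
\le(\cosh\lambda-\beta_m\sinh\lambda)^{s/t}.
\end{aligned}
$$
Choose $\lambda$ with $\tanh\lambda=\beta_m$, or let $\lambda\to\infty$ if $\beta_m=1$. The base of the last power becomes $\sqrt{1-\beta_m^2}\le1$. Since $s/t\ge2^k$, this proves (2). ∎

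## 3. Two elementary estimates

The first estimate keeps $p_m$ away from $\frac12$ below capacity and away from $0$ above capacity. Its left half is a variant of the base case in [1].

**Lemma 2.** $\quad 2C\,p_m\le R_m\le C+h(p_m)$.

*Proof.* Let $J(q)$ be the mutual information across the channel for a Bernoulli$(q)$ input. The function $J$ is concave and symmetric about $\frac12$, with $J(0)=J(1)=0$ and $J(\frac12)=C$. Hence
$$2C\min(q,1-q)\le J(q)\le C.$$

Order the $n=2^m$ coordinates arbitrarily and put $q_v=\mathbb P(X_v=1\mid Y_{<v})$. By the chain rule and memorylessness,
$$I(X;Y)=\sum_vI(X_v;Y_v\mid Y_{<v})=\sum_v\mathbb EJ(q_v).$$
The quantity $\mathbb E\min(q_v,1-q_v)$ is the least error probability in guessing $X_v$ from $Y_{<v}$. It is at least $p_m$, because $Y_{<v}$ is part of $Y_{-v}$. Therefore
$$2Cp_m\,n\le I(X;Y)\le Cn.$$
By subadditivity of entropy and Fano's inequality,
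$$0\le H(X\mid Y)\le\sum_vH(X_v\mid Y_{-v})\le h(p_m)\,n.$$
Add the last two displays and use $I(X;Y)+H(X\mid Y)=H(X)=R_mn$. ∎

The second estimate is the standard fact that the rate changes slowly with $m$.

**Lemma 3.** *For integers $0\le k\le m/2$, we have $|R_{m\pm k}-R_m|\le k/\sqrt m$.*

*Proof.* Conditioning on the last of $j+1$ coin tosses gives
$$R_j-R_{j+1}=\tfrac12\,2^{-j}\binom jr. \tag{4}$$
Since $\binom jr\le2^j/\sqrt j$, this difference lies in $[0,1/\sqrt m]$ whenever $j\ge m/2$. Sum over $k$ consecutive values of $j$. ∎

## 4. Proof of the Theorem

Put $k=\lfloor\delta\sqrt m/2\rfloor$. Then $k\le m/2$, and
$$|R_{m\pm k}-R_m|\le\frac\delta2,\qquad 2^{k-1}\ge\frac14\,2^{\delta\sqrt m/2},$$
where the first inequality is Lemma 3.

**(i)** Here $R_{m-k}\le C-\delta/2$ and $0<C\le1$. Lemma 2 gives $\beta_{m-k}\ge1-R_{m-k}/C\ge\delta/2$. By (1) and (2),
$$P_m\le2^m\exp\big(-2^{k-1}\beta_{m-k}^2\big)\le2^m\exp\Big(-\frac{\delta^2}{16}\,2^{\delta\sqrt m/2}\Big).$$

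**(ii)** Here $R_{m+k}\ge C+\delta/2$. Define $\eta\in(0,\frac12)$ by $h(\eta)=\delta/2$. Lemma 2 and (2) give
$$\eta\le p_{m+k}\le\exp\big(-2^{k-1}\beta_m^2\big).$$
Taking logarithms, and setting $A_\delta=\sqrt{\ln(1/\eta)}$, we obtain
$$\frac12-p_m=\frac{\beta_m}2\le A_\delta\,2^{-\delta\sqrt m/4}.$$

For the last claim, the total variation distance between the law of $(X_v,Y_{-v})$ and the product of its marginals is
$$\mathbb E\,\big|\mathbb P(X_v=1\mid Y_{-v})-\tfrac12\big|=\frac{\beta_m}2.$$
Under both laws, generate $Y_v$ by passing $X_v$ through the channel. This does not increase the distance. Under the product law, $Y_{-v}$ is independent of $(X_v,Y_v)$, so no estimator beats the best one based on $Y_v$ alone. Under the true law, an estimator can therefore beat it by at most $\beta_m/2$. ∎

## 5. Two further consequences

The proof of part (i) shows that whenever $0\le k<m$ and $R_{m-k}<C$,
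$$P_m\le2^m\exp\Big(-2^{k-1}\big(1-R_{m-k}/C\big)^2\Big). \tag{5}$$
This bound involves the channel only through its capacity, so the channel may vary with $m$. Also, $k$ of order $\log m$ is enough to overcome the factor $2^m$. This yields two regimes not covered by [1, Theorem 1]: a vanishing gap to capacity, and a vanishing capacity.

**Corollary.** *Let $m\to\infty$, and let both $r$ and the BMS channel depend on $m$. Then $P_m\to0$ in each of the following cases.*

**(a)** $R_m\le C-3\log_2m/\sqrt m$.

**(b)** *$R_m\le(1-\gamma)C$ for a fixed $\gamma>0$, and $r\ge m/2-o(m/\log m)$.*

*Proof.* Take $k=\lceil2\log_2m\rceil$, so that $2^{k-1}\ge m^2/2$.

(a) For large $m$, Lemma 3 gives
$$1-R_{m-k}/C\ \ge\ C-R_{m-k}\ \ge\ (\log_2m-1)/\sqrt m.$$
By (5), $P_m\le2^m\exp\big(-m(\log_2m-1)^2/2\big)\to0$.

(b) Write $b_j(i)=2^{-j}\binom ji$. We claim that $b_j(r)/R_j=o(1/\log m)$, uniformly for $m-k\le j<m$. This is trivial if $r>j$, so assume $r\le j$.

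Fix $K>0$ and let $L=\lceil K\log m\rceil$. For large $m$ and $r-L<i\le r$,
$$\frac{b_j(i-1)}{b_j(i)}=\frac i{j-i+1}\ge\frac{r-L}{m-r+L}\ge1-o(1/\log m).$$
Each of $b_j(r-1),\dots,b_j(r-L)$ is thus at least $(1-o(1))\,b_j(r)$, and so $R_j\ge(1-o(1))\,L\,b_j(r)$. Since $K$ is arbitrary, the claim follows.

By (4), $R_{j+1}/R_j=1-o(1/\log m)$ for these $j$. Multiplying the $k$ ratios gives $R_{m-k}=(1+o(1))R_m$, which is at most $(1-\gamma/2)C$ for large $m$. By (5), $P_m\le2^m\exp(-\gamma^2m^2/8)\to0$. ∎

For example, (b) applies to $r=\lfloor m/2-m^{0.9}\rfloor$, where the rate is $\exp(-\Theta(m^{0.8}))$. For much smaller degrees, $r=o(m)$ and then $r\le m/70$, results of this type on the BSC were proved with weight enumerators in [10] and [4].

Like the earlier proofs, this one does not give an efficient decoder, because each vote uses the optimal estimator of a slightly shorter code.
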